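\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ot}{\otimes}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\im}{\mathrm{Im}\,}

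\begin{document}

\title[Kernel and image of the splitting homomorphism]{Kernel and image of the $SL(n)$ splitting homomorphism for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Sikora associate a splitting homomorphism $\Theta$ of stated $SL(n)$-skein modules with each properly embedded disk in a marked $3$-manifold. For essentially bordered surfaces it is an isomorphism onto a Hochschild cohomology module $HH^0$. For $3$-manifolds this can fail, and we determine the largest possible size of the failure.

For every $n$, every ground ring and every marked $3$-manifold, each element of $\ker\Theta$, of $HH^0/\im\Theta$ and of the higher Hochschild cohomology is annihilated by a product of cyclotomic polynomials with explicit exponents, all at most $\binom n2$. Each exponent is optimal. At roots of unity these modules are also annihilated by skeins on the boundary which have a strand colored by a Steinberg module. For $n=2$, at the roots of unity of the $SU(2)$ Witten--Reshetikhin--Turaev theory, $\ker\Theta$ and $HH^0/\im\Theta$ are therefore direct sums of copies of the Witten--Reshetikhin--Turaev representation.
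\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $R$ be a commutative algebra over $\cA=\Z[v^{\pm1}]$, and let $q=v^{2n}$. L\^e and Sikora \cite{LS} define the stated skein module $\Sn(M,\cN)$ over $R$ of an oriented $3$-manifold $M$ with a set $\cN$ of markings in its boundary. Their Splitting Theorem provides a homomorphism
$$\Theta_D:\Sn(M,\cN)\to\Sn(M',\cN')$$
for each properly embedded disk $D$ missing $\cN$. Here $M'$ is $M$ cut along $D$, and $\cN'$ has one new marking on each copy of $D$.

To compute a skein module from the pieces of a manifold, one needs to know the kernel and the image of $\Theta_D$. For thickened essentially bordered surfaces, \cite{LS} shows that $\Theta_D$ is injective with image $HH^0$. Costantino and L\^e \cite{CL} found that injectivity can fail for $3$-manifolds at roots of unity, already for $n=2$. We show that the failure is always confined by explicit annihilators.

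Throughout, $n\ge2$, $M$ is compact, and $F$ is the component of $\partial M$ containing $\partial D$. The set $\cN$ may be empty. Thickened surfaces are included, since taking the closure does not change their skein modules \cite[Sec.~4]{LS}.

\subsection{The Hochschild complex of a splitting}
Let $\cO=\cO_q(SL(n))$. For $i\ge-1$, let $K^i$ be the stated skein module of $(M,\cN)$ cut along $i+1$ parallel copies $D_0,\dots,D_i$ of $D$. Two consecutive copies bound a thickened bigon, whose skein module is $\cO\ot R$ by \cite[Sec.~6]{LS}. Splitting along $D_j$ gives $\partial_j:K^{i-1}\to K^i$. With $d=\sum_j(-1)^j\partial_j$ we obtain a complex
$$K(D):\quad 0\to\Sn(M,\cN)\xrightarrow{\Theta_D}\Sn(M',\cN')\to\Sn(M',\cN')\ot\cO\to\Sn(M',\cN')\ot\cO^{\ot2}\to\cdots$$
It is the Hochschild complex of the bicomodule $\Sn(M',\cN')$, augmented by $\Theta_D$. Its cohomology is
$$H^{-1}(D)=\ker\Theta_D,\qquad H^0(D)=HH^0/\im\Theta_D,\qquad H^i(D)=HH^i\quad(i\ge1).$$
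We will see in Proposition \ref{p.reduce} that these modules depend on $F$ rather than on $D$, and that they vanish if $F$ contains a marking.

\subsection{A universal torsion bound}
Let $\varphi_\ell$ be the $\ell$-th cyclotomic polynomial evaluated at $q^2$, and put
$$e_\ell=\#\{(i,j):1\le i<j\le n,\ \ell\nmid j-i\},\qquad \delta_L=\prod_{\ell=2}^L\varphi_\ell^{\,e_\ell}.$$
Thus $1\le e_\ell\le\binom n2$, and $e_\ell=\binom n2$ for $\ell\ge n$. For $n=2$, $\delta_L$ is the least common multiple of the quantum integers $[1],\dots,[L]$.

\begin{theorem}[Proof in Subsec.~\ref{ss.p.bound}]\label{t.bound}
For every $n$, $R$, $(M,\cN)$, $D$ and $i\ge-1$, each element of $H^i(D)$ is annihilated by $\delta_L$ for some $L$.
\end{theorem}

For example, over $\Q[v^{\pm1}]$ every $H^i(D)$ is a direct sum of cyclic modules $\Q[v^{\pm1}]/(f^j)$, where $f$ is an irreducible factor of some $\varphi_\ell$ and $j\le e_\ell$. Indeed, a module of bounded exponent over a discrete valuation ring is a direct sum of cyclic modules.

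The bound is attained in the presence of a spherical boundary component.

\begin{theorem}[Proof in Subsec.~\ref{ss.p.sharp}]\label{t.sharp}
(1) Suppose that $R$ is a $\Q$-algebra, $M$ is connected, $\cN\ne\emptyset$, and $F$ is a sphere without markings. Then
$$\ker\Theta_D=\{x\in\Sn(M,\cN):\delta_Lx=0\text{ for some }L\}.$$
(2) Let $M=S^2\times[0,1]$, with one marking, on $S^2\times\{0\}$, and let $F=S^2\times\{1\}$. Let $R=\Z[v^{\pm1}]$. For each $\ell\ge2$ there is an element of $HH^0/\im\Theta_D$ which is not annihilated by any product $\prod_m\varphi_m^{a_m}$ with $a_\ell<e_\ell$.
\end{theorem}

Hence no exponent in Theorem \ref{t.bound} can be lowered. Part (2) shows this for the image. Part (1), applied to the same manifold and $R=\Q[v^{\pm1}]/(\varphi_\ell^{e_\ell})$, shows it for the kernel.

\subsection{Steinberg skeins}
Theorem \ref{t.bound} gives no information over a field in which a quantum integer vanishes. Our second main result covers that case.

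Let $\fp$ be a prime ideal of $\cA$. We call $\fp$ {\bf singular} if it contains some $[k]$ with $k\ge1$, and then $\ell$ denotes the least such $k$. Let $p$ be the characteristic of $\cA/\fp$. The {\bf levels} of $\fp$ are the number $\ell$ if $p=0$, and the numbers $\ell p^r$, $r\ge0$, if $p>0$. For a level $k$, the {\bf Steinberg module} $\St_k$ is the Weyl module of highest weight $(k-1)\rho$ over the local ring $\cA_\fp$.

Webs may carry coupons labeled by intertwiners, cf.~Section \ref{s.coupons}. A {\bf Steinberg web of level $k$} is a web with a coupon which factors through $\St_k$. For $n=2$ and $p=0$, the basic example of such a coupon is the Jones--Wenzl idempotent on $\ell-1$ strands.

If $F$ is unmarked, let $F^\circ$ be $F$ with an open disk removed. Its skein algebra acts on every $H^i(D)$, cf.~Subsec.~\ref{ss.functor}. On $\ker\Theta_D$ this is the usual action, by insertion in a collar of $F$.

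\begin{theorem}[Proof in Subsec.~\ref{ss.p.St}]\label{t.St}
Let $R$ be an algebra over $\cA_\fp$ for a singular prime $\fp$, and let $F$ be unmarked.

(1) If $p=0$, then every Steinberg web in $F^\circ$ annihilates $H^i(D)$ for all $i\ge-1$.

(2) If $p>0$, then each element of $H^i(D)$ is annihilated by all Steinberg webs in $F^\circ$ of sufficiently large level.

(3) If $p=0$, then a skein lies in $\ker\Theta_D$ if and only if it becomes zero after adding a small unknotted arc, colored by $\St_\ell$, with two unstated ends on $F$.
\end{theorem}

The relative skein module used in (3) is defined in Subsec.~\ref{ss.functor}. Every localization of an arbitrary ground ring at a prime ideal is an algebra over some $\cA_\fp$. If $\fp$ is not singular, then $K(D)$ is exact by Theorem \ref{t.bound}. So the two theorems together apply to all ground rings.

For $n=2$ the skein algebra of $F$ modulo Steinberg webs is a matrix algebra. This determines the module structure of the kernel and the cokernel up to a multiplicity.

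\begin{corollary}[Proof in Subsec.~\ref{ss.p.cor}]\label{c.WRT}
Let $n=2$ and $R=\C$, and let $F$ be unmarked.

(1) If $q^{1/2}$ is a primitive $4\ell$-th root of unity, $\ell\ge3$, then $\ker\Theta_D$ and $HH^0/\im\Theta_D$ are direct sums of copies of the Witten--Reshetikhin--Turaev representation $V_\ell(F)$ of the Kauffman bracket skein algebra of $F$.

(2) If $M$ is the exterior of a two-bridge knot, then $\Theta_D$ is injective for every $v\in\C^*$.
\end{corollary}

The representation $V_\ell(F)$ does occur in kernels, for $F$ of every genus; see Example \ref{ex.genus}. We do not determine its multiplicity. We also do not know whether $\ker\Theta_D$ is determined by the action of the skein algebra of $F$ when $F$ has positive genus.

\subsection{Relation to earlier work}
For $n=2$, Costantino and L\^e \cite{CL} proved that the empty skein vanishes at roots of unity in a connected sum of two manifolds with markings. They also showed that closures of the Jones--Wenzl idempotent give elements of the kernel of the connected sum map. Proposition \ref{p.sphere} refines the first result and extends it to all $n$.

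Wang \cite{W1} identified $\ker\Theta_D$ with the kernel of the map which adds a marking, and deduced injectivity when $F$ is marked. Proposition \ref{p.reduce} is the version of this for the whole complex. Several cases of injectivity with $q^2=1$ appear in \cite{W1,W2}. For generic $q$ and surfaces, injectivity is proved in \cite{BFR}. The comparison of skein modules with coinvariants is also studied in \cite{GJS,KM}.

Our description of stated skein modules by functors is that of internal skein modules \cite{GJS,Ha}. Webs with a projective strand are the admissible skeins of \cite{CGP}. The homotopy of Subsec.~\ref{ss.homotopy} is a truncated form of the total integrals of Doi \cite{Doi}, and the use of tensor squares of Steinberg modules to approximate $\cO$ goes back to \cite{CPS}. To our knowledge, the bound with its optimal exponents, Theorem \ref{t.St} and Corollary \ref{c.WRT} are new, also for $n=2$.

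\section{Quantum groups at roots of unity}

\subsection{Notation}
We regard $\cO$ as a Hopf algebra over $\cA$. It is a free $\cA$-module, and its antipode is bijective. Comodules are right comodules, with coaction $\Delta_X(x)=\sum x_{(0)}\ot x_{(1)}$ and coinvariants $X^{\co}$. Comodules which are free of finite rank are the same as such modules of type $1$ over Lusztig's divided power algebra. In particular, the Chevalley generators $E_i,F_i$ act on all comodules.

Let $V$ be the standard comodule over $\cA$. For a sequence $\eta$ of signs, $V^\eta$ is the corresponding tensor product of copies of $V$ and $V^*$, with the tensor basis of \cite[Sec.~3]{LS}. Let $\cC$ be the category of the lattices $V^\eta$ and all comodule maps between them. Its unit object is denoted by $\mathbf 1$.

In the rest of this section $\fp$ is a prime ideal of $\cA$, $A=\cA_\fp$, and $\kappa$ is the residue field of $A$. A singular prime has height one exactly when $p=0$. In that case $A$ is a discrete valuation ring with uniformizer $\varphi_\ell$.

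\subsection{Steinberg modules}
Let $W(\lambda)$ and $H(\lambda)$ be the Weyl and dual Weyl modules. We use the following facts over $\kappa$, which hold without restrictions on $\ell$. See \cite{An,Do,RH} for (Q1)--(Q3) and \cite{An,Ne} for (Q4).

\begin{enumerate}
\item[(Q1)] If $\fp$ is not singular, then all comodules are semisimple.
\item[(Q2)] $\Ext^1(W(\lambda),H(\mu))=0$ for dominant $\lambda,\mu$. If $Y$ is finite dimensional and $\lambda+\mu$ is dominant for all weights $\mu$ of $Y$, then $H(\lambda)\ot Y$ is filtered by dual Weyl modules.
\item[(Q3)] For each level $k$ of a singular prime, $\St_k$ is simple, and hence equal to $H((k-1)\rho)$.
\item[(Q4)] If $\fp$ is singular and $p=0$, then $\St_\ell$ is injective and remains simple over the small quantum group. In particular, it has no proper nonzero weight-graded subspace stable under all $E_i$ and $F_i$.
\end{enumerate}

\begin{lemma}\label{l.Nak}
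Let $Y,Y'$ be comodules over $A$, free of finite rank. If $\Ext^1(Y,Y')$ vanishes over $\kappa$, then it vanishes over $A$.
\end{lemma}
\begin{proof}
An extension of $Y$ by $Y'$ has only the weights of $Y$ and $Y'$. So both groups can be computed over a generalized $q$-Schur algebra, which is free of finite rank over $A$. Its bar complex with coefficients in $\Hom_A(Y,Y')$ consists of free $A$-modules of finite rank. Such a complex is exact in degree one if its reduction to $\kappa$ is.
\end{proof}

Suppose that $\fp$ is singular and $p=0$. A tensor product of highest weight vectors of exterior powers of $V$ defines a map $\St_\ell\to V^{\ot m}\ot A$ which is nonzero over $\kappa$. By (Q3) its cokernel is $A$-free. By (Q4) and Lemma \ref{l.Nak} it splits. Thus $\St_\ell$ is the image of an idempotent $e$ on $V^{\ot m}\ot A$. A strand {\bf colored by} $\St_\ell$ means $m$ parallel strands carrying the coupon $e$.

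\subsection{Integrals}
Put $Q_k=\St_k\ot\St_k^*$, and let $c_k\in Q_k^{\co}$ be the canonical element. The quantum trace $\tr_q:Q_k\to A$ is a surjective comodule map, and
\begin{equation}\label{e.dim}
\tr_q(c_k)=\dim_q\St_k=\prod_{1\le i<j\le n}\frac{[k(j-i)]}{[j-i]}.
\end{equation}
If $p=0$, then $[m]$ has valuation $1$ when $\ell\mid m$ and valuation $0$ otherwise. Hence $\dim_q\St_\ell$ has valuation $e_\ell$.

Let $\cO_m$ consist of the elements of $\cO\ot A$ which lie in the $\Q(v)$-span of the products of at most $m$ generators $u^i_j$. These are subcomodules, and their union is $\cO\ot A$. Each $\cO_m$ is a finitely generated saturated submodule of a free $A$-module. So it is reflexive, and therefore free, because $A$ is regular local of dimension at most two. The counit shows that $\cO_m/A\cdot1$ is free as well.

\begin{lemma}\label{l.extend}
Let $\fp$ be singular.

(1) If $p=0$, there is a comodule map $t:\cO\ot A\to Q_\ell$ with $t(1)=c_\ell$.

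(2) If $p>0$, then for each $m$ and all sufficiently large levels $k$ there is a comodule map $t:\cO_m\to Q_k$ with $t(1)=c_k$.
\end{lemma}
\begin{proof}
(1) The quotients $\cO_{m+1}/\cO_m$ are torsion-free, hence free. By (Q4), $Q_\ell$ is injective over $\kappa$. So Lemma \ref{l.Nak} allows us to extend $t$ from $\cO_0=A\cdot1$ to $\cO_1$, then to $\cO_2$, and so on.

(2) Let $Y=\cO_m/A\cdot1$. The obstruction lies in $\Ext^1(Y,Q_k)$. Over $\kappa$ this group is isomorphic to $\Ext^1(\St_k,\St_k\ot Y^*)$, which vanishes for large $k$ by (Q2) and (Q3). Now apply Lemma \ref{l.Nak}.
\end{proof}

The {\bf Haar functional} is the unique comodule map $h:\cO\ot\Q(v)\to\Q(v)$ with $h(1)=1$.

\begin{lemma}\label{l.Haar}
For each $f\in\cO$ there is $L$ such that $\delta_Lh(f)\in\cA$.
\end{lemma}
\begin{proof}
Since $\cA$ is a unique factorization domain, it suffices to bound the valuation of $h(f)$ at each prime $\fp$ of height one. If $\fp$ is not singular, then the trivial comodule is injective over $\kappa$ by (Q1). The proof of Lemma \ref{l.extend}(1) gives a comodule map $\cO\ot A\to A$ sending $1$ to $1$. This map is $h$, so $h(f)\in A$. If $\fp$ is singular, then $\tr_q\circ t=(\dim_q\St_\ell)\,h$ by uniqueness of $h$. So the valuation of $h(f)$ is at least $-e_\ell$. Finally, $h(f)$ has only finitely many poles.
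\end{proof}

\section{Webs with coupons}\label{s.coupons}

Let $\RT$ be the Reshetikhin--Turaev functor of \cite[Sec.~3]{LS}, from $\cA$-linear combinations of $n$-tangles to $\cC$. The states of a web at a marking may be replaced, by linearity, with a vector $x\in V^\eta$. If a tangle $T$ lies between a web $w$ and the marking, then by \cite[Sec.~7.2]{LS}
\begin{equation}\label{e.Drel}
(w\circ T,\,x)=(w,\,\RT(T)x).
\end{equation}
All the defining boundary relations are special cases of \eqref{e.Drel}.

The next proposition shows that coupons labeled by morphisms of $\cC$ make sense in all stated skein modules. When $[1],\dots,[n]$ are invertible, it follows from \cite{Po}.

\begin{proposition}\label{p.coupon}
(1) Every morphism of $\cC$ is in the image of $\RT$.

(2) Let $x$ be a linear combination of $n$-tangles with $\RT(x)=0$. Place $x$ in a ball in $M$ and complete it to a combination of stated webs in any way. Then the result is zero in $\Sn(M,\cN)$.
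\end{proposition}

Let $\mathcal H_a$ be the Hecke algebra on $a$ strands over $\cA$, and let $I_a$ be the kernel of its action on $V^{\ot a}$. Let $\mathsf A_m\in\mathcal H_m$ be the antisymmetrizer, without denominators. The sink--source relation of \cite{LS} equates a sink followed by a source with a unit multiple of $\mathsf A_n$. We recall three facts.
\begin{enumerate}
\item[(H1)] Every endomorphism of $V^{\ot a}$ in $\cC$ comes from $\mathcal H_a$, \cite{DPS}.
\item[(H2)] $I_a=0$ for $a\le n$. For $a>n$ the ideal $I_a$ is generated by $\mathsf A_{n+1}$, \cite{Hr}.
\item[(H3)] The ideal $I_a$, and the right ideal generated by the antisymmetrizer of any Young subgroup, are spanned by subsets of the same Kazhdan--Lusztig basis, \cite{DPS,Ge}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p.coupon}]
(1) Using cups, caps and crossings, we reduce to a morphism $f:V^{\ot a}\to V^{\ot b}$. It is zero unless $a\equiv b\pmod n$. Assume that $a=b+kn$ with $k\ge0$; the other case is symmetric. Let $\epsilon_+:\mathbf1\to V^{\ot n}$ and $\epsilon_-:V^{\ot n}\to\mathbf1$ be the values of the two vertices.

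By (H1), $f\ot\epsilon_+^{\ot k}$ is the action of some $z\in\mathcal H_a$. The element $B=1^{\ot b}\ot\mathsf A_n^{\ot k}$ acts as a unit times $\id\ot(\epsilon_+\epsilon_-)^{\ot k}$. So $Bz$ is congruent modulo $I_a$ to a nonzero multiple of $z$. By (H3), $B\mathcal H_a+I_a$ is a direct summand of the $\cA$-module $\mathcal H_a$, and hence it contains $z$. Write $z\equiv Bz'$. Cancelling the injective map $\id\ot\epsilon_+^{\ot k}$, we find that $f$ is a unit times $(\id\ot\epsilon_-^{\ot k})z'$.

(2) We may assume that $M$ is connected. If it has a marking, bend all ends of $x$ to one side, move the ball next to the marking, and use \eqref{e.Drel}.

Suppose now that $\cN=\emptyset$. Then every web has as many sinks as sources. If $x$ has $a$ incoming and $a$ outgoing ends, the sink--source relation removes its vertices. The remaining internal relations then reduce it to an element of $\mathcal H_a$, and this element lies in $I_a$. In particular, by (H2),
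\begin{equation}\label{e.small}
\text{the claim holds if $x$ has $n$ incoming and $n$ outgoing ends.}
\end{equation}
For general $x$, the web outside the ball has enough vertices to balance those of $x$. Enlarge the ball so that it swallows them. Its content stays in the kernel of $\RT$, and now has equally many incoming and outgoing ends. By (H2), it remains to treat $x=\mathsf A_{n+1}$.

Factor $\mathsf A_{n+1}$ as a combination of braids followed by $\mathsf A_n\ot1$, and replace $\mathsf A_n$ by a sink followed by a source. Move that source out of the ball. What remains inside is a combination $\pi$ with $n+1$ incoming ends and one outgoing end. We have $\RT(\pi)=0$, since $\RT(\mathsf A_{n+1})=0$ and the source is a nonzero tensor.

At most one incoming end of $\pi$ is joined to its outgoing end. So some incoming end is joined by an edge to a source outside the ball. Enlarge the ball along this edge to swallow that source. The new content is in the kernel of $\RT$, and it has $n$ incoming ends and $1+(n-1)=n$ outgoing ends. Now \eqref{e.small} applies.
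\end{proof}

If $R$ is an algebra over a localization $A$ of $\cA$, we also allow coupons labeled by comodule maps over $A$. These are $A$-linear combinations of morphisms of $\cC$.

\section{Adding a marking}

\subsection{Reduction to a trivial disk}
For a comodule $X$, let $L(X)$ be the complex
$$0\to X^{\co}\to X\to X\ot\cO\to X\ot\cO^{\ot2}\to\cdots,$$
with $X^{\co}$ in degree $-1$. On $X\ot\cO^{\ot i}$ the differential is $\sum_{j=0}^{i+1}(-1)^j\partial_j$. Here $\partial_0$ is the coaction on $X$, $\partial_j$ is the coproduct on the $j$-th copy of $\cO$ for $1\le j\le i$, and $\partial_{i+1}$ appends $1$.

Let $\beta$ be a new marking on $F$, and let
$$\iota:\Sn(M,\cN)\to\Sn(M,\cN\cup\beta)$$
be the natural map. Splitting along a trivial disk $D'$ near $\beta$ produces $(M,\cN\cup\beta)$ and a ball with one marking. The skein module of that ball is $R$, by \cite[Sec.~6.1]{LS}. Hence $K_\beta:=K(D')$ is the complex $L(\Sn(M,\cN\cup\beta))$, for the coaction at $\beta$, with its first nonzero arrow replaced by $\iota$.

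\begin{proposition}\label{p.reduce}
(1) If $F$ contains a marking, then $K(D)$ is contractible.

(2) In general, $H^i(D)\cong H^i(K_\beta)$ for all $i$, and $\ker\Theta_D=\ker\iota$.
\end{proposition}
\begin{proof}
(1) Choose a path $\gamma$ in $F$ from $\partial D$ to an end of a marking $b$, with interior disjoint from $\partial D$ and $\cN$. By symmetry, we may assume that $\gamma$ leaves $D=D_0$ on the side opposite to the copies $D_1,D_2,\dots$.

Recall the map $\nabla$ of \cite[Sec.~9.2]{LS}. It applies the inverse half-twist automorphism at one of the two markings created by the splitting, glues a thickened triangle to the two copies of $D$, and extends the strands to its third side. The resulting manifold is $M$, with an extra marking $\beta'$ on $F$ near $\partial D$. The computation there shows that $\nabla\Theta_D(\alpha)=\alpha$ for every web $\alpha$. It uses only the boundary relation for a cap near a marking, and it takes place in a neighborhood of $D$. So it is valid in any $3$-manifold.

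Now slide $\beta'$ along $\gamma$ and merge it into the end of $b$. Composing the induced map with $\nabla$ gives a left inverse $s$ of the splitting along $D_0$. It is supported near $D_0\cup\gamma$, so it commutes with the splittings along $D_1,D_2,\dots$. Thus it defines maps $s:K^i\to K^{i-1}$ with $s\partial_0=\id$ and $s\partial_j=\partial_{j-1}s$ for $j\ge1$. Therefore $sd+ds=\id$.

(2) Take $D'$ disjoint from $D$. For $i,j\ge-1$, let $K^{ij}$ be the skein module of $(M,\cN)$ cut along $i+1$ copies of $D$ and $j+1$ copies of $D'$. Splittings along disjoint disks commute, so this is a double complex. After cutting along either disk, the boundary of the other lies in a marked boundary component. By (1), $K^{i\bullet}$ is exact for $i\ge0$, and $K^{\bullet j}$ is exact for $j\ge0$. So the projections of the total complex to $K^{\bullet,-1}=K(D)$ and to $K^{-1,\bullet}=K_\beta$ are quasi-isomorphisms. In the lowest degree both are the identity of $\Sn(M,\cN)$.
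\end{proof}

\subsection{The skein functor}\label{ss.functor}
For $X=V^\eta$, consider the webs in $(M,\cN\cup\beta)$ which are stated at $\cN$ and have unstated ends of type $\eta$ on $\beta$. Let $\cF(X)$ be their $R$-span, modulo the defining relations away from $\beta$ and modulo the kernel of $\RT$ in balls. By Proposition \ref{p.coupon}, attaching coupons at $\beta$ makes $\cF$ a contravariant functor on $\cC$, and $\cF(\mathbf1)=\Sn(M,\cN)$. We write $w\circ f$ for the result of attaching $f$ to $w$.

For a covariant functor $G$ from $\cC$ to $\cA$-modules, put
$$\cF\ot_\cC G=\Big(\bigoplus_X\cF(X)\ot_\cA G(X)\Big)\Big/\big\langle (w\circ f)\ot g-w\ot G(f)g\big\rangle .$$

\begin{lemma}\label{l.tensor}
$K_\beta\cong\cF\ot_\cC L$.
\end{lemma}
\begin{proof}
In degree $-1$ we have $L^{-1}(X)=\Hom_\cC(\mathbf1,X)$, so $\cF\ot_\cC L^{-1}=\cF(\mathbf1)$ by the Yoneda lemma.

In degree $0$, send $w\ot x$ to the web $w$ stated by $x$. This is well defined by Proposition \ref{p.coupon}(2) and \eqref{e.Drel}. The obvious inverse is well defined because the boundary relations at $\beta$ are cases of \eqref{e.Drel}.

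The coaction at $\beta$ splits off parallel strands in a bigon, and these are the matrix coefficients of $X$. So it corresponds to $\id\ot\Delta_X$. Tensoring with the free modules $\cO^{\ot i}$ gives the remaining degrees.
\end{proof}

Suppose that $F$ is unmarked, and let $F^\circ$ be the complement of a disk around $\beta$. A web in a collar of $F^\circ$ acts on $\cF(X)$ by insertion, naturally in $X$. Hence it acts on $K_\beta$ by a chain map. Through Proposition \ref{p.reduce}, this defines the action of $\Sn(F^\circ)$ on $H^i(D)$.

\section{Annihilators of the cohomology}

\subsection{A natural homotopy}\label{ss.homotopy}
In this subsection we work over $\cA$, or over a localization of $\cA$ over which $R$ is an algebra. For an object $X$ of $\cC$, define
$$\psi:\cO\ot X\to X\ot\cO,\qquad\psi(g\ot x)=\sum x_{(0)}\ot g\,x_{(1)}.$$
Give the source the tensor product coaction and the target the coaction $\id\ot\Delta$. Then $\psi$ is a comodule map, natural in $X$, with $\psi(1\ot x)=\Delta_X(x)$. It is bijective, with inverse $x\ot f\mapsto\sum fS^{-1}(x_{(1)})\ot x_{(0)}$.

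Let $\cO'\subset\cO$ be a subcomodule containing $1$. Then $X'=\psi(\cO'\ot X)$ is a subcomodule of $X\ot\cO$ containing $\Delta_X(X)$. It follows that
$$L'^{\,-1}(X)=X^{\co},\qquad L'^{\,0}(X)=\{x\in X:x\ot1\in X'\},\qquad L'^{\,i}(X)=X'\ot\cO^{\ot(i-1)}\quad(i\ge1)$$
form a subcomplex $L'(X)$ of $L(X)$, natural in $X$.

\begin{lemma}\label{l.homotopy}
(1) Let $t:\cO'\to Q$ be a comodule map, with $Q$ free of finite rank, and let $c=t(1)$. Then the chain map $L'(X)\to L(Q\ot X)$ induced by $x\mapsto c\ot x$ has a null-homotopy which is natural in $X$.

(2) If $\cO'$ runs through an increasing sequence with union $\cO$, then every cohomology class of $K_\beta$ comes from $\cF\ot_\cC L'$ for some $\cO'$ in the sequence.
\end{lemma}
\begin{proof}
(1) Let $\sigma=(t\ot\id)\psi^{-1}:X'\to Q\ot X$. It is a comodule map, and $\sigma\Delta_X(x)=c\ot x$. Define $s=\sigma\ot\id$ in degrees $i\ge1$ and $s(x)=\sigma(x\ot1)$ in degree $0$. The latter element is coinvariant, because $x\ot1$ is.

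The map $s\partial_0$ is the given chain map. In degrees $i\ge1$ we have $s\partial_1=\partial_0s$, since $\sigma$ is a comodule map, and $s\partial_j=\partial_{j-1}s$ for $j\ge2$ by definition. In degree $0$ we have $s\partial_1=ds$. In degree $-1$ we have $sd(x)=\sigma(x\ot1)=\sigma\Delta_X(x)=c\ot x$. So $sd+ds$ is the given chain map in every degree.

(2) The functor $L$ is the increasing union of the functors $L'$. Tensor products and cohomology commute with filtered colimits, so the claim follows from Lemma \ref{l.tensor}.
\end{proof}

\subsection{Proof of Theorem \ref{t.bound}}\label{ss.p.bound}
For $m\ge2$, let
$$\cO'=\{f\in\cO:\delta_mh(f)\in\cA\}.$$
This is a subcomodule. Indeed, expand the second factor of $\Delta f$ in a basis of $\cO$ and use $(h\ot\id)\Delta f=h(f)1$. These subcomodules increase with $m$, and their union is $\cO$ by Lemma \ref{l.Haar}.

Apply Lemma \ref{l.homotopy} with $Q=\mathbf1$ and $t=\delta_mh$, so that $c=\delta_m$. By naturality, $\delta_m$ times the map $\cF\ot_\cC L'\to\cF\ot_\cC L$ is null-homotopic. Each class of $K_\beta$ is in the image of this map for some $m$, and is therefore annihilated by $\delta_m$. Proposition \ref{p.reduce} completes the proof.\qed

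\subsection{Proof of Theorem \ref{t.St}}\label{ss.p.St}
We work over $A=\cA_\fp$. Let $\omega$ be a web in $F^\circ$ with a coupon $V^\eta\xrightarrow{b}\St_k\xrightarrow{a}V^\mu$. Bend the legs of this coupon to one side. It becomes a morphism $f:\mathbf1\to Z$, where $Z=V^\mu\ot(V^\eta)^*$, and
$$f(1)=(a\ot b^*)(c_k).$$
Pull the coupon through the collar to one end of $\beta$. Then $\omega=\omega_0\circ f$, where $\omega_0$ has ends of type $Z$ on $\beta$. Inserting $\omega_0$ gives maps $\cF(X)\to\cF(Z\ot X)$, natural in $X$. The action of $\omega$ on $\cF\ot_\cC L$ is
$$w\ot y\ \longmapsto\ \big((\omega_0w)\circ(f\ot\id_X)\big)\ot y=\omega_0w\ot L(f\ot\id_X)(y).$$
Moreover, $L(f\ot\id_X)$ is the composition
\begin{equation}\label{e.factor}
L(X)\xrightarrow{\ c_k\ot\id\ }L(Q_k\ot X)\xrightarrow{\ a\ot b^*\ot\id\ }L(Z\ot X).
\end{equation}

(1) If $p=0$, the first arrow of \eqref{e.factor} is naturally null-homotopic, by Lemmas \ref{l.extend}(1) and \ref{l.homotopy}(1) with $\cO'=\cO\ot A$. So the action of $\omega$ on $K_\beta$ is null-homotopic.

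(2) If $p>0$, a given class comes from $\cF\ot_\cC L'$ with $\cO'=\cO_m$ for some $m$. By Lemmas \ref{l.extend}(2) and \ref{l.homotopy}(1), for all large levels $k$ the first arrow of \eqref{e.factor} is naturally null-homotopic on $L'$. So $\omega$ annihilates the class. The required size of $k$ does not depend on $\omega$.

(3) The arc is a morphism $g:Y\to\mathbf1$, where $Y=V^{\ot m}\ot(V^{\ot m})^*$. Up to sign it is the projection onto $Q_\ell$ followed by $\tr_q$, so it is surjective. Adding the arc is the map $\cF(\mathbf1)\to\cF(Y)$, $x\mapsto x\circ g$.

Suppose that $x\circ g=0$, and choose $y\in Y$ with $g(y)=1$. Then $\iota(x)=x\ot g(y)=(x\circ g)\ot y=0$.

For the converse, let $\cF'(X)=\cF(Y\ot X)$. Adding the arc gives a chain map $\cF\ot_\cC L\to\cF'\ot_\cC L$. The arc carries the coupon $e$, which factors through $\St_\ell$. So the argument for (1) applies, with $\omega_0$ having additional ends of type $Y$, and this chain map is null-homotopic. It therefore kills the cocycles of degree $-1$. That is, $x\circ g=0$ for $x\in\ker\iota$.\qed

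\subsection{Proof of Corollary \ref{c.WRT}}\label{ss.p.cor}
By \cite[Sec.~11.1]{LS}, the theory for $n=2$ is the stated Kauffman bracket theory with parameter $q^{1/2}$. Let $\fp$ be the kernel of $\cA\to\C$.

(1) We first check that the action of $\Sn(F^\circ)$ on $H^{-1}$ and $H^0$ factors through $\Sn(F)$. This is clear for $H^{-1}\subset\Sn(M,\cN)$.

The kernel of $\Sn(F^\circ)\to\Sn(F)$ is spanned by differences $\omega-\omega'$, where $\omega'$ is obtained by sliding a strand of $\omega$ across the removed disk. Cut that strand open at $\beta$ to get a web $\omega_0$. On $\cF(X)$, the difference acts as $\omega_0$ followed by the coupon
$$\tau_X:X\to V\ot V^*\ot X,$$
which is a cup encircling $X$ minus a cup not encircling $X$. The braiding of comodules is given by the $R$-form. So the components of $\tau_X$ have the form $(\id\ot\lambda_{ij})\Delta_X$ for functionals $\lambda_{ij}$ on $\cO$ which do not depend on $X$. Since $\tau_{\mathbf1}=0$, we have $\lambda_{ij}(1)=0$. Thus $\omega-\omega'$ kills every coinvariant element of $\Sn(M,\cN\cup\beta)$, as required.

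By Theorem \ref{t.St}(1), the action now factors through the quotient of $\mathcal S_2(F)$ by the span of the skeins containing the Jones--Wenzl idempotent on $\ell-1$ strands. This quotient is the matrix algebra $\mathrm{End}(V_\ell(F))$, by \cite{Ro,Si}. Every module over it is a direct sum of copies of $V_\ell(F)$.

(2) If $\fp$ is not singular, use Theorem \ref{t.bound}. Otherwise, let $x$ be the meridian. The meridian colored by $\St_\ell$ is a nonzero polynomial in $x$, of degree $\ell-1$, and it annihilates $\ker\Theta_D$. By \cite{Le}, the skein module of a two-bridge knot exterior is free over $\C[q^{\pm1/2}][x]$. Its specialization is then free over $\C[x]$, so $\ker\Theta_D=0$.\qed

\section{Spherical boundary components}

\subsection{The empty skein in a thickened sphere}
Let $\fp$ be singular with $p=0$, and let $A=\cA_\fp$. Let $\cP$ be the stated skein module over $A$ of $S^2\times[0,1]$, with markings $b\subset S^2\times\{0\}$ and $\beta\subset S^2\times\{1\}$.

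\begin{proposition}\label{p.sphere}
There is $y\in\cP$, coinvariant at $\beta$, such that $\emptyset=(\dim_q\St_\ell)\,y$.
\end{proposition}
\begin{proof}
Removing a tube from $S^2\times[0,1]$ leaves a thickened bigon with markings $b$ and $\beta$. This gives a comodule map $\cO\ot A\to\cP$ sending $1$ to $\emptyset$.

Take parallel strands of type $X$ from $b$ to $\beta$. Add an arc with both ends on $\beta$ which crosses over all of them. Moving this arc across the other side of the sphere, we make it cross under all of them. By \eqref{e.Drel}, it follows that $\cO\ot A\to\cP$ kills the images of the operators $L^+_{ij}-L^-_{ij}$, where $L^\pm$ are the matrices of $L$-functionals given by the two crossings.

One of these matrices is upper triangular and the other is lower triangular. Their entries next to the diagonal are $(q-q^{-1})E_i$ and $(q-q^{-1})F_i$, multiplied by invertible operators which are scalar on weight spaces, \cite[Sec.~8.5]{KS}. As $q-q^{-1}$ is a unit of $A$, the map $\cO\ot A\to\cP$ kills the images of all $E_i$ and $F_i$.

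Write $Q=Q_\ell$, and choose $\xi\in\Hom_A(Q,A)$ with $\xi(c_\ell)=1$. Then $(\xi\ot\id)\Delta_Q:Q\to\cO\ot A$ is a comodule map sending $c_\ell$ to $1$. So we get a comodule map $Q\to\cP$ which sends $c_\ell$ to $\emptyset$ and factors through
$$\bar Q=Q\Big/\sum_i(E_iQ+F_iQ).$$

We claim that $\dim(\bar Q\ot\kappa)\le1$. A weight-homogeneous functional on $\bar Q\ot\kappa$ is a pairing between $\St_\ell$ and $\St_\ell^*$ over $\kappa$. Its radical in $\St_\ell$ is graded and stable under all $E_i$ and $F_i$. By (Q4), such a pairing is zero or nondegenerate. A nondegenerate one has weight zero, and it does not vanish on the pair formed by the highest vector of $\St_\ell$ and the lowest vector of $\St_\ell^*$. So any two such pairings are proportional, which proves the claim.

By Nakayama's lemma, $\bar Q$ is cyclic. Hence the surjection $\tr_q:\bar Q\to A$ is an isomorphism. The map $Q\to\cP$ is therefore $z\mapsto\tr_q(z)\,y$ for some $y\in\cP$. The element $y$ is coinvariant, because $\tr_q$ is a surjective comodule map. Now take $z=c_\ell$ and use \eqref{e.dim}.
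\end{proof}

\subsection{Proof of Theorem \ref{t.sharp}}\label{ss.p.sharp}
By Proposition \ref{p.reduce}, we may work with $K_\beta$.

(1) The inclusion $\subset$ is Theorem \ref{t.bound}. Conversely, let $\delta_Lx=0$. It suffices to prove that $\iota(x)=0$ after localizing at each maximal ideal of $R$. So assume that $R$ is local, and let $\fp\subset\cA$ be the preimage of its maximal ideal. Then $p=0$. If $\fp$ is not singular, then $\delta_L$ is a unit and $x=0$. If $\fp$ is singular, then $\delta_L$ divides $\varphi_\ell^{e_\ell}$ in $A$. Hence $(\dim_q\St_\ell)\,x=0$.

Let $M_0$ be $M$ with $F$ capped by a ball. Then $\Sn(M,\cN)=\Sn(M_0,\cN)$. Join $F$ by an arc to an end of a marking in $\cN$. A regular neighborhood of the union of $F$ and this arc is a copy of $S^2\times[0,1]$. It is marked by $\beta$ and by a short piece of that marking. Its complement is a copy of $(M_0,\cN)$. Taking unions of webs therefore gives a map
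$$\Sn(M,\cN)\ot_A\cP\to\Sn(M,\cN\cup\beta),\qquad x\ot\emptyset\mapsto\iota(x).$$
By Proposition \ref{p.sphere}, $x\ot\emptyset=(\dim_q\St_\ell)\,x\ot y=0$. Thus $\iota(x)=0$.

(2) Let $\fp$ be generated by an irreducible factor of $\varphi_\ell$, and first work over $A=\cA_\fp$. Capping $F$ gives a ball with one marking, so $\Sn(M,\cN)=A$. By Theorem \ref{t.bound}, $\iota$ is injective. Hence $\emptyset$ generates a free submodule of $\cP$.

The element $y$ defines a class in $H^0=\cP^{\co}/A\cdot\emptyset$. Suppose that $ay=a'\emptyset$ with $a,a'\in A$. Multiplying by $\dim_q\St_\ell$ gives $a=a'\dim_q\St_\ell$. So the annihilator of this class is exactly $\varphi_\ell^{e_\ell}A$. Since localization is exact, a unit multiple of the class comes from $H^0$ over $\cA$. That element has the required property, because $\varphi_m$ is a unit of $A$ for $m\ne\ell$.\qed

\begin{example}\label{ex.genus}
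Let $R$ be a field of characteristic zero in which $q^2\ne1$ is a root of unity. Let $M$ be a handlebody of any genus with an open ball removed. Put one marking on the resulting sphere, and let $F$ be the boundary of the handlebody.

The empty skein is nonzero in $\Sn(M,\cN)$, since $(M,\cN)$ embeds in a ball with one marking. On the other hand, consider a neighborhood of the sphere together with an arc from it to $\beta$. This is a copy of $S^2\times[0,1]$ with one marking on each side. Since $e_\ell\ge1$, Proposition \ref{p.sphere} gives $\iota(\emptyset)=0$. So $\ker\Theta_D\neq0$ for every $n$. In the setting of Corollary \ref{c.WRT}(1), this kernel contains $V_\ell(F)$.
\end{example}

\end{document}
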